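\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\wbar}{\bar{\omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle#1\,{|}\,#2\rangle}
\newcommand{\piorb}{\pi_1^{\mathrm{orb}}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\tX}{\widetilde{X}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Twenty-six generators, by hand]{Twenty-six generators for a complex
hyperbolic braid group, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock and Basak proved that the braid group of a certain reflection group
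acting on complex hyperbolic $13$-space is generated by the loops around the
$26$ mirrors nearest a basepoint.  They deduced this from an earlier, infinite
generating set, by a long argument that relies on a computer.  We give a short
deduction that can be checked by hand.  It rests on a large polydisk that meets
only $13$ mirrors, and on $13$ products of reflections that each carry a Leech
cusp to its complex conjugate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec-intro}

\noindent
The braid group of a complex reflection group is defined by deleting the mirrors
from the space on which the group acts, dividing by the group, and forming the
orbifold fundamental group.  For a symmetric group the result is a classical
braid group, whose standard generators go around the walls of a chamber.  A
complex hyperbolic reflection group has no chambers, but one can still fix a
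basepoint and ask whether the loops around the nearest mirrors generate.
Allcock and Basak \cite{AB2} showed that they do, for a particular group acting
on complex hyperbolic space $\BB^{13}$.  Our purpose is to give a short proof of
their theorem.

The example matters because of Allcock's conjecture \cite{A1} that killing the
squares of these loops turns the braid group into $(M\times M)\rtimes\Z/2$,
where $M$ is the monster.  The loops satisfy the Artin relations of the
incidence graph of $P^2\F_3$ \cite{Ba2}.  The fact that they generate is an
ingredient in the proof \cite{AB3} that the quotient is either the conjectured
group or $\Z/2$.

\medskip
Here is the precise statement.  Put $\w=e^{2\pi i/3}$, $\E=\Z[\w]$ and
$\theta=\w-\wbar=\sqrt{-3}$.  Write vectors of $\C^{14}$ as
$(x_0;x_1,\dots,x_{13})$, where $1,\dots,13$ label the points of $P^2\F_3$, and
use the hermitian form
\[
\ip{x}{y}=-x_0\bar y_0+x_1\bar y_1+\dots+x_{13}\bar y_{13},
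\qquad x^2=\ip{x}{x}.
\]
The negative lines form $\BB^{13}$.  Each point $j$ of $P^2\F_3$ has a
\emph{point-root} $p_j=(0;\theta,0^{12})$, with $\theta$ in position~$j$.  Each
line $l$ has a \emph{line-root} $(1;1^4,0^9)$, also written $l$, with $1$'s at
the points of~$l$.  Let $L$ be the $\E$-span of these $26$ vectors.  A
\emph{root} is any $s\in L$ with $s^2=3$.  It has a \emph{mirror}
$s^\perp\subseteq\BB^{13}$ and a reflection of order~$3$,
\[
R_s(x)=x+\tfrac13(\w-1)\ip{x}{s}\,s .
\]
These reflections generate the isometry group $\Gamma$ of $L$ \cite{Ba1,A2}.
Let $\HH$ be the union of the mirrors and $X=\BB^{13}-\HH$.  The basepoint is
\[
\tau=(4+\sqrt3;1^{13}),
\]
whose nearest mirrors are those of the point- and line-roots \cite{Ba1}.  For
each of these roots $s$, consider the following path.  It leaves $\tau$ along
the geodesic perpendicular to $s^\perp$ and stops just short of the mirror.  It
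then turns around the mirror through an angle of $+2\pi/3$, within the complex
geodesic containing its first segment, and follows a geodesic out to
$R_s(\tau)$.  Together with $R_s$, this path defines an element of
$\piorb(X/P\Gamma,\tau)$, called a \emph{point-} or \emph{line-meridian}.

\begin{theorem}[Main theorem; Allcock--Basak \cite{AB2}]
\label{thm-main}
The group $\piorb(X/P\Gamma,\tau)$ is generated by the $26$ point- and
line-meridians.
\end{theorem}

We begin where \cite{AB2} begins, with the theorem of \cite{AB1} that the group
is generated by the infinitely many ``Leech meridians'', based at a cusp~$\rho$.
It is stated below as theorem~\ref{thm-Leech}.  Apart from it we need only some
basic facts about $L$ from \cite{A2}, and we assume no result of \cite{AB2}.

The problem is thus to show that the subgroup generated by the $26$ meridians
contains every Leech meridian.  In \cite{AB2} this is done by deriving new Leech
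meridians from old ones inside braid groups of rank~$2$, along chains of roots
found by computer search.  One must also determine how ten geodesic triangles
meet $\HH$.  That uses the fine structure of the Leech lattice and, for one
triangle, a sixteen-hour computation on more than $5\times10^8$ mirrors.  We
need none of these steps.

Instead, we show in section~\ref{sec-mirrors} that the polydisk
$|x_j/x_0|<\frac14$ meets only the mirrors of the point-roots.  This polydisk
contains $\tau$, and is large enough to reach mirror-free horoballs around both
$\rho$ and its complex conjugate $\bar\rho$.  Section~\ref{sec-basepoint} uses
it to obtain $13$ Leech meridians from the point-meridians.  In
section~\ref{sec-symmetries} we observe that, for every line $l$, the product
\[
h_l=R_l\prod_{k\notin l}R_{p_k}^{-1}
\]
carries the cusp $\rho$ to the cusp $\bar\rho$.  So $h_m^{-1}h_l$ fixes $\rho$
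for any two lines $l,m$, and the polydisk lets us lift this fact to the braid
group.  In section~\ref{sec-transitivity}, conjugation by these elements yields
enough further Leech meridians to finish the proof.

The closest earlier work is \cite{AB2} itself, from which we take the choice of
$\rho$ and the plan of acting transitively on the Leech meridians by symmetries
of the cusp.  Lemma~\ref{lem-rotation} and the translation argument after it are
shortened forms of arguments in \cite[\S4]{AB2}.  Those go back to
\cite[Lemmas 8 and~9]{A2}, where pairs of roots differing by a null vector are
used to generate $\Gamma$.  Lemma~\ref{lem-cube} plays the role of one of the
triangles in \cite[Appendix~A]{AB2}.  Working with overlapping lifts of simply
connected sets is a standard device, as in Macbeath's presentation theorem
\cite{M}.  The polydisk and the elements $h_l$ appear to be new.

\section{Background, conventions, notation}
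\label{sec-background}

\subsection{The lattice and the ball}
All inner products in $L$ are divisible by $\theta$.  In fact $L$ is the unique
$\E$-lattice of signature $(13,1)$ equal to $\theta$ times its dual
\cite[Thm.~5]{A2}, so it is the lattice studied in \cite{AB1}.  It is stable
under complex conjugation of coordinates.  It contains $\theta\E^{14}$, because
$\theta l-\sum_{j\in l}p_j=(\theta;0^{13})$.  The mirrors form a locally finite
family.  We often use the identities $\theta=1+2\w$ and $\wbar\theta=1-\w$.

We use the same symbol for a vector and the point it represents.  The
coordinates $z_j=x_j/x_0$ identify $\BB^{13}$ with the unit ball in $\C^{13}$,
and ``convex'' will always refer to these coordinates.

\subsection{The orbifold fundamental group and meridians}
Let $\tX$ be the universal cover of $X$.  Let $G$ be the group of all lifts to
$\tX$ of elements of $P\Gamma$.  An element of $\piorb(X/P\Gamma,b)$ is a pair
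consisting of $g\in P\Gamma$ and a homotopy class of paths in $X$ from $b$ to
$gb$.  Choosing $\tilde b\in\tX$ over $b$ identifies this group with $G$: a pair
corresponds to the lift of $g$ that sends $\tilde b$ to the endpoint of the
lifted path.  We fix a lift $\tilde\tau$ of $\tau$ once and for all.

Given $b\in X$ and a root $s$, write $b=q+v$ with $q\perp s$ and $v\in\C s$.
The points $q+wv$ form the complex geodesic through $b$ perpendicular to
$s^\perp$, and $R_s$ acts on it by $w\mapsto\w w$.  Along the meridian of $s$
based at $b$, the parameter $w$ moves radially from $1$ to a small $\e>0$, then
along $|w|=\e$ to $\e\w$, and then radially to~$\w$.  Define the \emph{anchor}
of this meridian as the set of points $q+wv$ with
\[
w\in[\e,1]\qquad\text{or}\qquad w=\e e^{i\phi},\quad|\phi|\le\pi/3 .
\]
All our anchors will lie in $X$.  Let $b_\pm=q+\e e^{\pm\pi i/3}v$ be the ends
of the arc.  The first half of the meridian runs along the anchor from $b$ to
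$b_+$.  The second half is the $R_s$-image of the path along the anchor from
$b_-$ to $b$.  So if we lift the anchor through $\tilde b$, then
\begin{equation}
\label{eq-anchor}
\text{the meridian is the lift of $R_s$ that sends $\tilde b_-$ to $\tilde b_+$.}
\end{equation}

\subsection{The Leech cusp and Leech roots}
Put $\alpha=1-3\w$, so that $|\alpha|^2=13$, and
\[
\rho=(\alpha;1^{13}).
\]
(This is the negative of the vector called $\rho$ in \cite{AB2}.)  It is
congruent modulo $\theta$ to the sum of the line-roots, so it is a primitive
null vector of~$L$.  It is fixed by the group $L_3(3)$ of collineations of
$P^2\F_3$.  By \cite[Lemma~2 and Thm.~4]{A2}, any such vector is a \emph{Leech
cusp}: the lattice $\Lambda=\rho^\perp/\E\rho$ is the complex Leech lattice, of
minimal norm~$6$.  By the same lemma, all Leech cusps are $\Gamma$-equivalent.

The \emph{height} of $x\in\BB^{13}$ is $|\ip{x}{\rho}|^2/(-x^2)$.  If $s$ is a
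root then $\ip{s}{\rho}\neq0$, because $\Lambda$ has no vectors of norm~$3$.
The projection $q$ of $\rho$ to $s^\perp$ has $q^2=-|\ip{s}{\rho}|^2/3$.  For
$x\in s^\perp$ we have $|\ip{x}{\rho}|^2=|\ip{x}{q}|^2\ge x^2q^2$.  So the
least height on $s^\perp$ is $|\ip{s}{\rho}|^2/3$, which is either $1$ or at
least~$3$.  It is $1$ exactly when $s$ is a unit multiple of a \emph{Leech
root}, meaning a root with $\ip{s}{\rho}=\theta$.  For example, the $p_j$ are
Leech roots.

If $s$ is a Leech root and $n\in\E$, then $s+n\rho$ is a root exactly when
$n\in\Z$.  The difference of two Leech roots $s,t$ lies in $\rho^\perp$, so it
either lies in $\E\rho$ or has norm at least~$6$.  Therefore, as for Conway's
Leech roots \cite{C},
\begin{equation}
\label{eq-obtuse}
t\in s+\Z\rho\qquad\text{or}\qquad\Re\ip{s}{t}\le0 .
\end{equation}

\subsection{Leech meridians}
Let $A$ be the open horoball of points of height${}<1$.  It misses $\HH$.  In
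coordinates it is the ellipsoid
$|\sum z_j-\bar\alpha|^2+\sum|z_j|^2<1$, so it is convex.  Its
$\Gamma$-translates are convex for the same reason.  Let $\tA\subseteq\tX$ be
one of the sheets over $A$; we will say which one in
section~\ref{sec-basepoint}.

Let $s$ be a Leech root.  The projection of $\rho$ to $s^\perp$ is
$q=\rho-s/\theta$.  The point $q+ws/\theta$ has height $|1-w|^2/(1-|w|^2)$, so
it lies in $A$ exactly when $|w|^2<\Re w$.  Choose a point $b$ with $0<w<1$,
that is, a point of the geodesic from $\rho$ to $q$, and lift it to $\tA$.  The
\emph{Leech meridian} $M_s\in G$ is the meridian of $s$ based at $b$.  Its
anchor lies in $A$, so it does not depend on~$b$.  In \cite{AB1} these meridians
are joined to a common basepoint by paths in a smaller horoball.  Lifting that
basepoint to $\tA$ gives the same elements of~$G$.

\begin{theorem}[Leech meridians generate {\cite[Thm.~1.5]{AB1}}]
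\label{thm-Leech}
The group $G$ is generated by the $M_s$, where $s$ runs over all Leech roots.
\end{theorem}

Every $g\in\Gamma$ that fixes $\rho$ preserves $A$, so it has a unique lift
$\tilde g\in G$ that preserves~$\tA$.

\begin{lemma}[Recognizing a Leech meridian]
\label{lem-recognize}
Let $s$ be a Leech root.  Then $M_s\tA$ is the only sheet over $R_sA$ that meets
$\tA$.  If $g\in\Gamma$ fixes $\rho$, then
$\tilde gM_s\tilde g^{-1}=M_{gs}$.
\end{lemma}

\begin{proof}
The anchor of $M_s$ lifts into $\tA$, so $M_s\tA$ meets $\tA$ by
\eqref{eq-anchor}.  The set $A\cap R_sA$ is convex, hence connected, so its lift
to $\tA$ lies in just one sheet over $R_sA$.  This proves the first claim.  It
follows that $M_s$ is the only lift of $R_s$ that sends some point of $\tA$ into
$\tA$.  The element $\tilde gM_s\tilde g^{-1}$ is a lift of $R_{gs}$ with this
property, so it equals $M_{gs}$.
\end{proof}

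\section{How a polydisk and a cube meet the mirrors}
\label{sec-mirrors}

\noindent
The two lemmas in this section are all the additional information we need about
the position of the mirrors.  Let $\Delta$ be the open polydisk defined by
$|z_j|<\frac14$ for all~$j$.  It lies in $\BB^{13}$ and contains~$\tau$.

\begin{lemma}[The polydisk]
\label{lem-polydisk}
The only mirrors that meet $\Delta$ are the mirrors $z_j=0$ of the point-roots.
\end{lemma}

\begin{proof}
Let $s$ be a root and put $n=|s_0|^2$, so that $\sum_{j\ge1}|s_j|^2=n+3$.  If
$n=0$ and $s$ is not a multiple of a point-root, then $s$ has exactly three
nonzero coordinates, all units.  Some line $l$ contains just one of these three
points.  Then $\ip{s}{l}$ is a unit, although it is divisible by $\theta$, which
is absurd.

Now suppose $n>0$, and put $\sigma=\sum_{j\ge1}|s_j|$.  We claim that
$\sigma\le4\sqrt n$.  Since $10$ and $11$ are not norms of Eisenstein integers,
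there are three cases.
\begin{itemize}
\item If $1\le n\le9$, then $|s_j|\le|s_j|^2$ gives $\sigma\le n+3\le4\sqrt n$.
\item If $n\ge13$, then Cauchy--Schwarz gives $\sigma^2\le13(n+3)\le16n$.
\item If $n=12$, then some $|s_j|$ with $j\ge1$ differs from $1$, so it is $0$
or at least $\sqrt3$.  Hence
$28-2\sigma=\sum_{j\ge1}(|s_j|-1)^2\ge(\sqrt3-1)^2$, and
$\sigma\le12+\sqrt3<4\sqrt{12}$.
\end{itemize}
The mirror of $s$ has equation $\sum z_j\bar s_j=\bar s_0$.  On $\Delta$ the
left side has absolute value less than $\sigma/4\le|s_0|$, so the mirror
misses~$\Delta$.
\end{proof}

\begin{lemma}[Part of a cube with a vertex at $\rho$]
\label{lem-cube}
Let $x=(\alpha;t_1,\dots,t_{13})$, where $0\le t_j\le1$ and
$10<\sum t_j<13$.  Then $x\in\BB^{13}$, and any mirror through $x$ is the mirror
of a point-root.
\end{lemma}

\begin{proof}
Put $c_j=1-t_j$ and $c=\sum c_j$, so that $0<c<3$ and
$x=\rho-\theta^{-1}\sum c_jp_j$.  We have $\ip{x}{\rho}=-c$ and
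$-x^2=\sum(1-t_j^2)\ge c$.  So $x$ lies in $\BB^{13}$ and has height less
than~$3$.  Any mirror through $x$ is therefore the mirror of a Leech root $s$,
and
\[
0=\theta\ip{x}{s}=3-\sum c_j\ip{p_j}{s}.
\]
Some $\ip{p_k}{s}$ must have positive real part.  So $s=p_k+n\rho$ with
$n\in\Z$, by \eqref{eq-obtuse}.  The equation becomes $0=3-3c_k-nc\,\theta$,
which forces $n=0$.
\end{proof}

\section{Change of basepoint}
\label{sec-basepoint}

\noindent
From now on $G_0$ denotes the subgroup of $G$ generated by the $26$ point- and
line-meridians.  In this section we show that it contains the Leech meridians of
the point-roots.

By lemma~\ref{lem-polydisk}, $\Delta^*=\Delta-\HH$ is a product of $13$
punctured disks.  Let $\tD$ be the component of its preimage in $\tX$ that
contains $\tilde\tau$.  Let $T\cong(\Z/3)^{13}$ be the group generated by the
$R_{p_j}$.  It acts by multiplying the $z_j$ by cube roots of unity.

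\begin{lemma}[What the point-meridians generate]
\label{lem-torus}
Suppose $g\in G$ is a lift of an element of $T$, and sends some point of $\tD$
into $\tD$.  Then $g\in G_0$.
\end{lemma}

\begin{proof}
Since $T$ preserves $\Delta^*$, the element $g$ preserves $\tD$.  So it is
represented by a path in $\Delta^*$, and comes from $\pi_1(\Delta^*/T,\tau)$.
The functions $z_j^3$ identify $\Delta^*/T$ with a product of punctured disks.
Along the $j$th point-meridian, $z_j^3$ winds once around $0$ and the other
coordinates are constant.  So the point-meridians generate
$\pi_1(\Delta^*/T,\tau)$.
\end{proof}

The point $\bigl(\alpha;(\frac9{10})^{13}\bigr)$ has height $\frac{13}{19}$, and
it lies in $\Delta$ because $(\frac{18}5)^2<13$.  So $A$ meets $\Delta$, and we
may choose the sheet $\tA$ so that it meets $\tD$.  Let $A'$ be the complex
conjugate of $A$, a horoball centered at $\bar\rho$.  It too misses $\HH$ and
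meets $\Delta$, and we fix a sheet $\tA'$ over it that meets $\tD$.  The sets
$A\cap\Delta$ and $A'\cap\Delta$ are convex, hence connected.  Therefore
\begin{equation}
\label{eq-sheets}
\text{every point of $\tA$ or $\tA'$ that lies over $\Delta$ belongs to $\tD$.}
\end{equation}

\begin{lemma}[Thirteen Leech meridians]
\label{lem-points}
The group $G_0$ contains $M_{p_j}$ for every $j$.
\end{lemma}

\begin{proof}
We write the proof for $j=1$.  Put $P(w,t)=(\alpha;w,t^{12})$, so that
$R_{p_1}P(w,t)=P(\w w,t)$.  By lemma~\ref{lem-cube}, the rectangle
\[
0\le w\le\tfrac9{10},\qquad\tfrac9{10}\le t\le1
\]
meets no mirror except $p_1^\perp$, which contains its side $w=0$.  Let
$D\subseteq X$ be the rectangle with that side removed.  The side $t=1$ of $D$
is part of the geodesic from $\rho$ toward $p_1^\perp$, and lies in $A$.  The
side $w=\frac9{10}$ lies in $A$ because its endpoints do.  The side
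$t=\frac9{10}$ lies in $\Delta$.  Lift $D$ to $\tX$ so that the first two of
these sides lie in $\tA$.  By \eqref{eq-sheets}, the third then lies in~$\tD$.

Since the mirrors are locally finite, for small $\e>0$ all the arcs
\[
\bigl\{P(\e e^{i\phi},t):|\phi|\le\pi/3\bigr\},\qquad\tfrac9{10}\le t\le1,
\]
lie in $X$.  Lift each arc so that its midpoint lies in the lift of $D$.  Let
$g_t$ be the lift of $R_{p_1}$ that sends the end $\phi=-\pi/3$ of the lifted
arc to the end $\phi=\pi/3$.  By continuity, $g_t$ is independent of $t$.  For
$t=1$ it is $M_{p_1}$, by \eqref{eq-anchor}.  For $t=\frac9{10}$ the lifted arc
lies in $\tD$, so $g_t\in G_0$ by lemma~\ref{lem-torus}.
\end{proof}

\section{Symmetries of the cusp from the line-meridians}
\label{sec-symmetries}

\noindent
Recall that $h_l=R_l\prod_{k\notin l}R_{p_k}^{-1}$.  The ten roots in this
product are mutually orthogonal, so the factors commute.  The next lemma is the
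only place where we use the line-meridians.  What matters in it is that
$\bar\rho$ and $\tA'$ do not depend on~$l$.

\begin{lemma}[From $\rho$ to $\bar\rho$]
\label{lem-lines}
For every line $l$ we have $\w h_l\rho=\bar\rho$, and $G_0$ contains a lift of
$h_l$ that sends $\tA$ to $\tA'$.
\end{lemma}

\begin{proof}
For $w,y\in\C$ put
\[
V(w,y)=\bigl(4+w;\,(1+w)^4,\,y^9\bigr),
\]
with the entries $1+w$ at the points of $l$.  Then $V(w,y)=V(0,y)+wl$ and
$V(0,y)\perp l$.  Hence
\begin{gather*}
R_lV(w,y)=V(\w w,y),\qquad h_lV(w,y)=V(\w w,\wbar y),\\
\ip{V(w,y)}{V(w',y')}=-12+3w\bar w'+9y\bar y'.
\end{gather*}
In particular, for real $\xi$ and $\eta$, the map $h_l$ sends
$V(\xi\w,-\eta\wbar)$ to its complex conjugate.  Since
$V(\w,-\wbar)=-\wbar\rho$, this gives $\w h_l\rho=\bar\rho$, and so $h_lA=A'$.
It also gives $h_la=\bar a$ for the point
\[
a=V\bigl(\tfrac34\w,-\tfrac9{10}\wbar\bigr).
\]
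We have $|\ip{a}{\rho}|^2=\frac{1089}{400}$ and $-a^2=\frac{1209}{400}$.  So
$a\in A$ and $\bar a\in A'$.

Let $W\subseteq\C$ be the closed triangle with vertices $0$, $\frac34\w$ and
$\frac34\wbar$, with the vertex $0$ removed.  We claim that
\begin{equation}
\label{eq-triangle}
V(w,y)\in\Delta^*\qquad\text{whenever $w\in W$ and $0<|y|\le\tfrac9{10}$.}
\end{equation}
Indeed, on $W$ we have $0<|w|\le\frac34$ and $-\frac38\le\Re w\le-\frac12|w|$.
Therefore
\[
16|1+w|^2-|4+w|^2=15|w|^2+24\Re w\le|w|\bigl(15|w|-12\bigr)<0
\]
and $4|y|\le\frac{18}5<\frac{29}8\le|4+w|$.  No coordinate of $V(w,y)$ vanishes,
so the claim follows.  In particular, $a$ and $\bar a$ lie in~$\Delta^*$.

Let $g\in G_0$ be the line-meridian of $l$.  The basepoint $\tau$ is
proportional to $V(w_0,y_0)$, where
\[
w_0=\tfrac12(1-\sqrt3)\in\bigl(-\tfrac38,0\bigr),
\qquad y_0=1+w_0\in\bigl(0,\tfrac9{10}\bigr).
\]
By \eqref{eq-triangle} the anchor of $g$ lies in $\Delta^*$, so it lifts into
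$\tD$.  Its end $b_-$ is $V(\e|w_0|\w,y_0)$.  By \eqref{eq-anchor}, both
$\tilde b_-$ and $g\tilde b_-$ lie in $\tD$.  Join $b_-$ to $a$ by a path of
points $V(\xi\w,y)$ with $0<\xi\le\frac34$ and $0<|y|\le\frac9{10}$.  By
\eqref{eq-triangle}, this path and its $R_l$-image both lie in $\Delta^*$.
Lifting the path from $\tilde b_-$ therefore gives a point $\tilde a$ over $a$
such that $\tilde a$ and $g\tilde a$ both lie in~$\tD$.

Finally, let $a_1\in\tA$ lie over $a$, and let $a_2\in\tA'$ lie over $\bar a$.
Both lie in $\tD$, by \eqref{eq-sheets}.  Let $u$ be the lift of the identity
that sends $a_1$ to $\tilde a$.  Let $u'$ be the lift of
$\prod_{k\notin l}R_{p_k}^{-1}$ that sends $g\tilde a$ to $a_2$.  By
lemma~\ref{lem-torus}, $u$ and $u'$ lie in $G_0$.  So $u'gu\in G_0$ is a lift of
$h_l$ that sends $a_1$ to $a_2$, and hence $\tA$ to~$\tA'$.
\end{proof}

\begin{remark}
The point of $l^\perp$ nearest $\rho$ is $V(0,-\wbar)$, all of whose coordinates
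$z_j$ have absolute value exactly $\frac14$.  So the polydisk of
lemma~\ref{lem-polydisk} is as large as possible, and it touches each line-root's
mirror at the point most relevant to the cusp.
\end{remark}

\section{Transitivity on the Leech roots}
\label{sec-transitivity}

\noindent
Let $S$ be the set of Leech roots $s$ with $M_s\in G_0$.  By
theorem~\ref{thm-Leech}, the main theorem follows from the next result.

\begin{theorem}[All Leech meridians]
\label{thm-all}
Every Leech root lies in $S$.
\end{theorem}

Let $K$ be the group of those $g\in\Gamma$ that fix $\rho$ and have
$\tilde g\in G_0$.  By lemma~\ref{lem-recognize}, $K$ preserves $S$.  We know
from lemma~\ref{lem-points} that $p_j\in S$ for all $j$, and from
lemma~\ref{lem-lines} that $h_m^{-1}h_l\in K$ for all lines $l,m$.  We will use
these facts to find more elements of $S$, and then use those to find more
elements of $K$.  Let $\Sigma$ consist of the $p_j$ together with the vectors
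$\wbar p_j-l$ for $j\in l$.  Clearly $\Sigma$ spans~$L$.

\begin{lemma}[Pairs of roots differing by $\rho$]
\label{lem-pairs}
If $s\in\Sigma$, then $s$ and $s+\rho$ lie in $S$.
\end{lemma}

\begin{proof}
Define antilinear maps $J_l(x)=-\overline{\w h_lx}$.  Then $J_l\rho=-\rho$.
Complex conjugation inverts each factor of $h_m$, so $J_mJ_l=h_m^{-1}h_l$.  Thus
each $J_l$ is an involution, and every word of even length in the $J_l$ lies in
$K$.  From the formula for $R_l$, and $\w(\w-1)/3=1/\theta$, we find that $J_l$
acts on coordinates by
\[
x_k\mapsto
\begin{cases}
-\wbar\,\bar x_k-\delta&\text{if $k=0$ or $k\in l$,}\\
-\bar x_k&\text{otherwise,}
\end{cases}
\qquad\text{where }\bar\delta=\ip{x}{l}/\theta .
\]
So $J_lp_j$ is $\wbar p_j-l$ if $j\in l$, and $p_j$ otherwise.  Let $O$ be the
set of images of point-roots under words in the $J_l$.  It contains $\Sigma$.
Each $p_j$ is fixed by some $J_l$, so words of even length suffice to obtain all
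of $O$.  Hence $O\subseteq S$.

Fix a point $j$, write $p=p_j$, and let $J_1,\dots,J_4$ correspond to the four
lines $l_1,\dots,l_4$ through $j$.  Each vector in the following table has a
single value on the three points of $l_r$ other than $j$, listed under~$l_r$.
The last column gives the $\delta$ used to obtain a row from the one above.
\[
\begin{array}{r|cc|cccc|c}
 &x_0&x_j&l_1&l_2&l_3&l_4&\delta\\ \hline
p&0&\theta&0&0&0&0&\\
J_1p&-1&-\w&-1&0&0&0&1\\
J_2J_1p&-\theta&0&1&-\w&0&0&\w\\
J_3J_2J_1p&\w-2&-1&-1&\wbar&-1&0&1\\ \hline
J_3J_2J_1p+\rho&-\theta&0&0&-\w&0&1&
\end{array}
\]
The last row is the third row with $l_1$ and $l_4$ exchanged.  That is,
\[
J_3J_2J_1p+\rho=J_2J_4p .
\]
Applying $J_4J_2$, which fixes $\rho$, shows that $p-\rho\in O$.  Therefore $O$
contains $J_l(p-\rho)=J_lp+\rho$ for every line $l$.  As $j$ and $l$ vary,
$J_lp_j$ runs over all of~$\Sigma$.
\end{proof}

\begin{lemma}[A rotation from two meridians]
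\label{lem-rotation}
Suppose $s$ and $s'=s+\rho$ lie in $S$.  Then $Q_s=-\wbar R_{s'}R_s$ lies in
$K$, sends $s$ to $s+2\rho$, and acts on $\Lambda$ as the scalar $-\wbar$.
\end{lemma}

\begin{proof}
We compute
\[
R_s\rho=\rho-\wbar s,\qquad
R_{s'}^{-1}\rho=\rho+\w s'=-\wbar R_s\rho,\qquad
R_{s'}s=s-2s'.
\]
Hence $Q_s\rho=\rho$ and $Q_ss=2s'-s=s+2\rho$.  Both reflections fix
$\{s,\rho\}^\perp$ pointwise, so $Q_s$ acts on $\Lambda$ as $-\wbar$.  Now
$M_{s'}^{-1}\tA$ is a sheet over $R_{s'}^{-1}A=R_sA$, and it meets $\tA$.  By
lemma~\ref{lem-recognize} it equals $M_s\tA$.  So $M_{s'}M_s\in G_0$ is the lift
of $Q_s$ that preserves~$\tA$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-all}]
The group $K$ acts on the set
\[
Y=\{x\in L:\ip{x}{\rho}=\theta\}/\E\rho ,
\]
on which $\Lambda$ acts simply transitively by translations.  By
lemmas~\ref{lem-pairs} and~\ref{lem-rotation}, $K$ contains $Q_s$ for every
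$s\in\Sigma$, and this element acts on $Y$ by $x\mapsto s-\wbar(x-s)$.  So for
$s,t\in\Sigma$, the product $Q_sQ_t^{-1}$ acts as translation by
$(1+\wbar)(s-t)=-\w(s-t)$.

The translations of $Y$ that come from $K$ form a subgroup of $\Lambda$.
Conjugation by $Q_s$ shows that it is stable under multiplication by $-\wbar$,
so it is an $\E$-submodule.  It therefore contains all the differences $s-t$.
Since $\Sigma$ spans $L$, every element of $\rho^\perp$ has the form
$\sum_{s\in\Sigma}c_ss$ with $c_s\in\E$.  Taking the inner product with $\rho$
gives $\sum c_s=0$.  So the differences span $\Lambda$, and $K$ is transitive
on~$Y$.

It follows that any Leech root is $K$-equivalent to $p_1+n\rho$ for some
$n\in\Z$.  Applying a power of $Q_{p_1}$, we may take $n=0$ or~$1$.  Both $p_1$
and $p_1+\rho$ lie in $S$, and $K$ preserves $S$.  This proves
theorem~\ref{thm-all}, and with it theorem~\ref{thm-main}.
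\end{proof}

\end{document}
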